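\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}}

\begin{document}

\title[A short proof of the $5/6$ theorem]{A short proof of Spiga's theorem on suborbits of cardinality at most two and of its application to Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite transitive permutation group. Spiga proved that, if more than $5/6$ of the points lie in suborbits of cardinality at most two, then all points do, and he determined the groups for which the proportion is exactly $5/6$. His proof ends with a computer search through the subgroups of $\mathrm{GL}_4(2)$. We obtain both results from one short counting argument, with no computation and no case analysis.

We also give a direct proof of his bound on the number of Cayley graphs invariant under a given overgroup of a regular group.
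\end{abstract}

\maketitle

\section{Introduction}\label{intro}
This paper gives new proofs of the three theorems of Spiga~\cite{Spiga}. The proofs use only elementary group theory and depend on no result from the literature.

Let $G$ be a transitive permutation group on a finite set $\Omega$ and fix $\alpha\in\Omega$. A \textbf{\textit{suborbit}} of $G$ is an orbit of the stabilizer $G_\alpha$. Following~\cite{Spiga}, we write
$${\bf I}_\Omega(G):=\frac{|\{\omega\in\Omega\mid |\omega^{G_\alpha}|\le 2\}|}{|\Omega|}.$$
The main theorem says that this ratio never lies strictly between $5/6$ and $1$.

\begin{theorem}[Spiga]\label{thrm:1}
Let $G$ be a finite transitive group on $\Omega$. If ${\bf I}_\Omega(G)>5/6$, then ${\bf I}_\Omega(G)=1$.
\end{theorem}

The groups with ${\bf I}_\Omega(G)=1$ were described by Bergman and Lenstra~\cite{BL}. Those at the other end of the gap are as follows.

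\begin{theorem}[Spiga]\label{thrm:2}
Let $G$ be a finite transitive group on $\Omega$ with ${\bf I}_\Omega(G)=5/6$, and let $\alpha\in\Omega$. Then $G$ has an elementary abelian normal subgroup $V$ of order $16$, with a basis $v_1,v_2,v_3,v_4$, such that $G_\alpha=\langle v_1,v_2\rangle$ and $G$ permutes this basis by conjugation as $\mathrm{Alt}(4)$ or $\mathrm{Sym}(4)$.

Conversely, suppose that a finite group $G$ has a normal subgroup $V$ with a basis permuted in this way. Then $G$ acts faithfully on the set $\Omega$ of the $4|G:V|$ right cosets of $\langle v_1,v_2\rangle$, and ${\bf I}_\Omega(G)=5/6$.
\end{theorem}

In~\cite{Spiga} the two possibilities for $G/{\bf C}_G(V)$ are given by generating matrices. We check at the end of Section~\ref{sec:proof12} that the two descriptions agree.

We know of no earlier proof of these theorems other than Spiga's, so we compare ours with it, using the numbering of the arXiv version. He considers two point stabilizers $A,B$ with $|A:A\cap B|>2$, and observes that a stabilizer $C$ meeting each of them in index $2$ factorizes as $(A\cap C)(B\cap C)$ \cite[Lemma~2.1]{Spiga}. He then studies the groups induced on the suborbits of cardinality $4$, and separates two cases with the help of three further lemmas. This produces a normal subgroup of order $16$ \cite[Lemmas~2.2--2.5]{Spiga}. Both theorems are then obtained by running through the subgroups of $\mathrm{GL}_4(2)$ with \texttt{magma}.

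We keep his factorization, which is reproved in Lemma~\ref{lemma:grid}(a), and a graph on the point stabilizers which he uses in one of his cases. The additional ingredient is Lemma~\ref{lemma:grid}(b): two such stabilizers meet in index at most $2$ precisely when they have a factor in common. This is an analogue for subgroups of a familiar property of Grassmann graphs, where the common neighbours of two vertices at distance $2$ form a grid~\cite[Section~9.3]{BCN}. Two cells of a grid in different rows and columns are both in line with just two cells. This remark gives the inequality $n\le 4k+2$ of Lemma~\ref{lemma:count}, from which Theorem~\ref{thrm:1} is immediate.

We now turn to the application. For a subset $S=S^{-1}$ of a finite group $R$, the \textbf{\textit{Cayley graph}} $\Gamma(R,S)$ has vertex set $R$, with $x$ joined to $y$ when $yx^{-1}\in S$. There are $2^{{\bf c}(R)}$ such graphs, where ${\bf c}(R)$ is the number of sets $\{x,x^{-1}\}$ with $x\in R$. The group $R$ is \textbf{\textit{generalized dicyclic}} if it has an abelian subgroup $K$ of index $2$ and exponent greater than $2$, and an element $t\in R\setminus K$ of order $4$ inverting every element of $K$.

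\begin{theorem}[Spiga]\label{thrm:3}
Let $R$ be a regular proper subgroup of a finite transitive group $G$. Suppose that $R$ is neither abelian of exponent greater than $2$ nor generalized dicyclic. Then at most $2^{{\bf c}(R)-|R|/96}$ Cayley graphs $\Gamma$ on $R$ satisfy $G\le\Aut(\Gamma)$.
\end{theorem}

This bound is one of the tools used by Xia and Zheng~\cite{XZ} to prove the conjecture of Babai, Godsil, Imrich and Lov\'asz on graphical regular representations. Spiga derives it from Theorem~\ref{thrm:1}, the Bergman--Lenstra theorem, a bound for group automorphisms~\cite[Lemma~2.7]{SpigaXu} and an analysis involving quadratic forms~\cite[Lemma~2.6]{Spiga}. Our proof needs none of these, although we follow him in counting the orbits of the group generated by a point stabilizer and inversion. It is an approximate version of the determination of the colour-preserving automorphisms of complete Cayley graphs, due to Byrne, Donner and Sibley~\cite{BDS}; see also Leemann and de la Salle~\cite{LS}. A centralizer count similar to the one in our Lemma~\ref{lemma:dic} occurs in the proof of~\cite[Lemma~2.6]{Spiga}.

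\subsection{Notation}\label{notation}
Let $G$ be a finite transitive group on $\Omega$. We set
$$\mathcal X:=\{G_\omega\mid\omega\in\Omega\},\qquad n:=|\mathcal X|,\qquad m:=|G_\alpha|.$$
Let $\Delta$ be the graph on $\mathcal X$ in which $A$ and $B$ are adjacent when $|A\cap B|<m/2$. Thus no vertex is adjacent to itself, and distinct non-adjacent vertices intersect in a subgroup of order exactly $m/2$. We write $\Delta(A)$ for the set of neighbours of $A$.

Conjugation by $G$ is transitive on $\mathcal X$ and preserves adjacency, so $\Delta$ is regular, of valency $k$ say. We have $|\omega^{G_\alpha}|>2$ if and only if $G_\omega\in\Delta(G_\alpha)$. Also, by transitivity, every member of $\mathcal X$ is the stabilizer of the same number of points. Hence
\begin{equation}\label{eq:ratio}
{\bf I}_\Omega(G)=1-\frac kn.
\end{equation}

For an edge $\{A,B\}$ of $\Delta$, we let
$$\mathcal S_{A,B}:=\mathcal X\setminus(\Delta(A)\cup\Delta(B)).$$
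Note that neither $A$ nor $B$ belongs to $\mathcal S_{A,B}$.

\section{Lemmata}\label{sec:lemmata}
The first two lemmas use the notation of Section~\ref{notation}.

\begin{lemma}\label{lemma:grid}
Let $\{A,B\}$ be an edge of $\Delta$, let $Z:=A\cap B$ and let $C,D\in\mathcal S_{A,B}$. Then
\begin{enumerate}[(a)]
\item $C=(A\cap C)(B\cap C)$, and $Z$ is a subgroup of index $2$ in both factors;
\item $C$ and $D$ are adjacent if and only if $A\cap C\ne A\cap D$ and $B\cap C\ne B\cap D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The subgroups $A\cap C$ and $B\cap C$ have order $m/2$. They are distinct, since otherwise they would lie in $Z$, and $|Z|<m/2$. Being distinct subgroups of index $2$ in $C$, they have product $C$, and their intersection $Z\cap C$ has order $m/4$. As $|Z|<m/2$, Lagrange's theorem gives $Z=Z\cap C$.

(b) If $A\cap C=A\cap D$ or $B\cap C=B\cap D$, then $|C\cap D|\ge m/2$, so $C$ and $D$ are not adjacent. If neither equality holds, then (a) gives
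$$A\cap C\cap D=Z=B\cap C\cap D.$$
Take $x\in C\cap D$ and use (a) to write $x=ab=a'b'$, with $a\in A\cap C$, $b\in B\cap C$, $a'\in A\cap D$ and $b'\in B\cap D$. Then $a^{-1}a'=bb'^{-1}\in A\cap B=Z\le D$. So $a$ and $b$ lie in $D$, and therefore in $Z$. Thus $C\cap D=Z$, and $C$ and $D$ are adjacent.
\end{proof}

\begin{lemma}\label{lemma:count}
Suppose that $n>4k$ and let $\{A,B\}$ be an edge of $\Delta$. Then $\mathcal S_{A,B}$ contains two adjacent vertices $C$ and $D$, and every vertex outside $\Delta(A)\cup\Delta(B)\cup\Delta(C)\cup\Delta(D)$ equals
$$(A\cap C)(B\cap D)\qquad\hbox{or}\qquad(A\cap D)(B\cap C).$$
In particular, $n\le 4k+2$.
\end{lemma}

\begin{proof}
The set $\Delta(A)\cup\Delta(B)$ has at most $2k$ vertices, so it meets at most $2k^2$ edges. Since $\Delta$ has $nk/2>2k^2$ edges, some edge $\{C,D\}$ has both ends in $\mathcal S_{A,B}$.

Let $X$ be adjacent to none of $A,B,C,D$. By Lemma~\ref{lemma:grid}(b), the pairs $(A\cap C,B\cap C)$ and $(A\cap D,B\cap D)$ differ in both coordinates, while $(A\cap X,B\cap X)$ agrees with each of them in some coordinate. So $(A\cap X,B\cap X)$ is $(A\cap C,B\cap D)$ or $(A\cap D,B\cap C)$. Now apply Lemma~\ref{lemma:grid}(a) to $X$.
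\end{proof}

The last lemma is needed only for Theorem~\ref{thrm:3}. We say that $y$ \textbf{\textit{inverts}} $u$ if $y^{-1}uy=u^{-1}$.

\begin{lemma}\label{lemma:dic}
Let $K$ be a proper non-central subgroup of a finite group $R$. Suppose that each $u\in K$ is inverted by all but fewer than $|R|/6$ elements of $R\setminus K$, and that $t^2\ne1$ for some $t\in R\setminus K$. Then $R$ is generalized dicyclic.
\end{lemma}

\begin{proof}
For $u\in K$, let $J_u$ be the set of elements of $R\setminus K$ inverting $u$. Then $|J_u|>5|R|/6-|K|$, and $J_u$ lies in a single coset of ${\bf C}_R(u)$. Taking $u$ non-central, we get $|R|/2>5|R|/6-|K|$. Thus $|K|>|R|/3$, that is, $|R:K|=2$.

It follows that, for every $u\in K$, the set $J_u$ is a coset of ${\bf C}_K(u)$ with $|J_u|>|R|/3>|K|/2$. Hence ${\bf C}_K(u)=K$ and $J_u=R\setminus K$. So $K$ is abelian and $t$ inverts all its elements. In particular $t$ inverts $t^2$, so $t$ has order $4$. Finally, $K$ has exponent greater than $2$, since otherwise it would be central.
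\end{proof}

\section{Proof of Theorems~\ref{thrm:1} and~\ref{thrm:2}}\label{sec:proof12}
Suppose that $5/6\le{\bf I}_\Omega(G)<1$. By~\eqref{eq:ratio}, we have $k\ge1$ and $n\ge6k$. Lemma~\ref{lemma:count} then gives
$$6k\le n\le 4k+2.$$
Therefore $k=1$, $n=6$ and ${\bf I}_\Omega(G)=5/6$. This proves Theorem~\ref{thrm:1}.

For Theorem~\ref{thrm:2}, we continue with $k=1$ and $n=6$. Let $A:=G_\alpha$, let $B$ be its neighbour, and take $C,D$ as in Lemma~\ref{lemma:count}. The four neighbourhoods in that lemma cover only $A,B,C,D$, so both of the displayed products are vertices. Putting $A_1:=A\cap C$, $A_2:=A\cap D$, $B_1:=B\cap C$ and $B_2:=B\cap D$, we obtain
$$\mathcal X=\{A,\ B,\ A_1B_1,\ A_1B_2,\ A_2B_1,\ A_2B_2\}.$$
By Lemma~\ref{lemma:grid}(a), all six stabilizers contain $A\cap B$. Hence $A\cap B=1$ and $m=4$. So $A_1,A_2,B_1,B_2$ are generated by four distinct involutions $v_1,v_2,v_3,v_4$, respectively, and
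\begin{equation}\label{eq:planes}
\mathcal X=\{\langle v_i,v_j\rangle\mid 1\le i<j\le4\}.
\end{equation}
These groups have order $4$, so the $v_i$ commute with each other. Thus the normal subgroup $V$ generated by all point stabilizers is $A\times B$, an elementary abelian group of order $16$ with basis $v_1,v_2,v_3,v_4$.

The $v_i$ are the only non-identity elements lying in more than one member of $\mathcal X$, so $G$ permutes them. By~\eqref{eq:planes}, the induced subgroup of $\mathrm{Sym}(4)$ is transitive on the six $2$-subsets. Hence it has order divisible by $6$ and fixes no point, and so it is $\mathrm{Alt}(4)$ or $\mathrm{Sym}(4)$.

Conversely, let $G$ and $V$ be as in the second part of Theorem~\ref{thrm:2}. The conjugates of $\langle v_1,v_2\rangle$ are the six subgroups in~\eqref{eq:planes}. They have trivial intersection, so the action on cosets is faithful. Among them, only $\langle v_3,v_4\rangle$ is adjacent to $\langle v_1,v_2\rangle$. Thus $n=6$ and $k=1$, and~\eqref{eq:ratio} gives ${\bf I}_\Omega(G)=5/6$. This proves Theorem~\ref{thrm:2}.

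It remains to recover the matrix form of the statement. Write $V$ additively and let $e_1,e_2,e_3,e_4$ be any basis with $G_\alpha=\langle e_1,e_2\rangle$. The groups listed in~\cite[Theorem~1.2]{Spiga} are $\langle M_1,M_2\rangle$ and $\langle M_1,M_2,M_3\rangle$, where
$$
M_1:=\begin{pmatrix}0&0&0&1\\1&1&0&0\\0&0&1&0\\1&0&0&1\end{pmatrix},\quad
M_2:=\begin{pmatrix}1&1&1&1\\0&0&1&0\\0&1&0&0\\0&0&0&1\end{pmatrix},\quad
M_3:=\begin{pmatrix}1&0&0&0\\0&1&0&0\\1&1&0&1\\1&1&1&0\end{pmatrix}.
$$
Acting on row vectors, $M_1,M_2,M_3$ permute the basis
$$f_1:=e_2,\qquad f_2:=e_1+e_2,\qquad f_3:=e_1+e_2+e_4,\qquad f_4:=e_3$$
as $(1\,2\,3)$, $(1\,4)(2\,3)$ and $(3\,4)$, respectively. So the two groups are $\mathrm{Alt}(4)$ and $\mathrm{Sym}(4)$ on this basis. Since $\langle f_1,f_2\rangle=G_\alpha$, the linear map $v_i\mapsto f_i$ stabilizes $G_\alpha$ and conjugates $G/{\bf C}_G(V)$ onto one of them, as asserted in~\cite{Spiga}.

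\section{Proof of Theorem~\ref{thrm:3}}
Identify the domain of $G$ with $R$, so that $x\in R$ acts as the right multiplication $\rho_x$. Let $H\ne1$ be the stabilizer of the point $1$. In this section exponents in $G$ always denote the action on points. Define
$$U:=\{x\in R\mid x^H=\{x\}\},\qquad E:=\{x\in R\mid x^H\not\subseteq\{x,x^{-1}\}\},\qquad M:=R\setminus(U\cup E).$$
The stabilizer of $x$ is $\rho_x^{-1}H\rho_x$, so $U={\bf N}_R(H)$ is a subgroup of $R$. It is proper because $H\ne1$. Every $x\in M$ satisfies $x^H=\{x,x^{-1}\}$ and $x^2\ne1$.

Let $\kappa$ be the number of orbits on $R$ of the group generated by $H$ and the map $x\mapsto x^{-1}$. If $G\le\Aut(\Gamma(R,S))$, then $S$ is a union of these orbits, so there are at most $2^\kappa$ such graphs. Each orbit is a union of sets $\{x,x^{-1}\}$. An orbit meeting $E$ consists of $s\ge2$ of these sets, and so has at most $2s\le4(s-1)$ elements. Summing over these orbits gives $|E|\le4({\bf c}(R)-\kappa)$. The theorem follows if $|E|\ge|R|/24$.

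Assume therefore that $|E|<|R|/24$; we shall reach a contradiction. As $|U|\le|R|/2$, the set $M$ is not empty. So $R$ has exponent greater than $2$ and hence, by hypothesis, is non-abelian.

We claim that, whenever $x\in M$ and $yx^{-1}\notin E$,
\begin{enumerate}[(i)]
\item if $y\in U$, then $x$ inverts $y$;
\item if $y\in M$, then $x^2=y^2$ or $xy=yx$.
\end{enumerate}
Indeed, for $g\in H$, the permutation $\rho_x\,g\,\rho_{x^g}^{-1}$ lies in $H$ and maps $yx^{-1}$ to $y^g(x^g)^{-1}$. Hence
\begin{equation}\label{eq:colour}
y^g(x^g)^{-1}\in\{yx^{-1},xy^{-1}\}.
\end{equation}
In~(i), choose $g$ with $x^g=x^{-1}$. Since $x^2\ne1$, \eqref{eq:colour} gives $yx=xy^{-1}$, as required. In~(ii), choose $g$ with $x^g=x^{-1}$ and $y^g=y^{-1}$; this is possible because $H$ is not the union of its proper subgroups $H_x$ and $H_y$. Then~\eqref{eq:colour} gives $y^{-1}x=yx^{-1}$ or $y^{-1}x=xy^{-1}$, and the claim is proved.

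Suppose first that $U$ is not central in $R$. By~(i), an element $u\in U$ is inverted by every $x\in R\setminus U$ with $x\notin E$ and $ux^{-1}\notin E$. This excludes at most $2|E|<|R|/6$ elements. So Lemma~\ref{lemma:dic} applies with $K:=U$ and any $t\in M$.

Suppose now that $U$ is central. Since the centre of $R$ and $E$ do not cover $R$, there is a non-central $x\in M$. Then $K:={\bf C}_R(x)$ is a proper non-central subgroup containing $U$. By~(ii), all but at most $2|E|$ elements $y\in R\setminus K$ satisfy $y^2=x^2$. In particular, some $t\in R\setminus K$ has $t^2=x^2\ne1$. Moreover, given $u\in K$, all but at most $4|E|<|R|/6$ elements $y\in R\setminus K$ satisfy $(uy)^2=x^2=y^2$, and each such $y$ inverts $u$. So Lemma~\ref{lemma:dic} applies again.

In both cases $R$ is generalized dicyclic, contrary to hypothesis. This proves Theorem~\ref{thrm:3}.

\end{document}
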